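\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Counting progression-free subsets of arbitrary sets]{Counting progression-free subsets of arbitrary sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

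\begin{document}

\begin{abstract}
Let $r_k(n)$ be the largest size of a subset of $[n]$ with no $k$-term arithmetic progression. A question of Cameron and Erd\H{o}s is whether there are only $2^{(1+o(1))r_k(n)}$ such subsets. Morris, Ortega and Ru\'e proved this for $k\ge5$ along a sequence of $n$, and obtained the bound $2^{C_kr_k(n)}$ for all $n$. We prove that for \emph{every} $n$ the count is at most
\[
2^{(1+\eps_k)r_k(n)},\qquad\text{where }\eps_k=k^{-1+o(1)}\text{ as }k\to\infty.
\]
The same bound holds when $[n]$ is replaced by any finite set of integers and an arbitrary family of $k$-term progressions is forbidden. In that generality the exponent $-1$ is optimal.

We also characterise the monotone classes of $k$-uniform hypergraphs of bounded codegree, $k\geq3$, in which the number of independent sets is at most exponential in the independence number. This gives counting theorems, with no Behrend-type hypothesis, for every pattern over every field. For cap sets we find that the count is exponential in the extremal size, but that the Cameron--Erd\H{o}s estimate is false.
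\end{abstract}
\maketitle

\section{Introduction}

Let $\cX$ be a family of forbidden subsets of a finite set $S$, and call a subset of $S$ \emph{$\cX$-free} if it contains no member of $\cX$. Write $f_\cX(S)$ for the number of $\cX$-free subsets and $r_\cX(S)$ for their maximum size. Then
\begin{equation}\label{eq:naive}
2^{r_\cX(S)}\le f_\cX(S)\le\sum_{j\le r_\cX(S)}\binom{|S|}{j}.
\end{equation}
When $r_\cX(S)=o(|S|)$, the logarithms of the two bounds differ by an unbounded factor. Cameron and Erd\H{o}s \cite{CE} proposed to locate the truth for various arithmetic families $\cX$ in $S=[n]=\{1,\dots,n\}$. We show that for long arithmetic progressions the lower bound is always nearly exact in the exponent, whatever the set $S$ and whatever the value of $r_\cX(S)$.

\subsection{Counting sets without long progressions}

A \emph{$k$-AP} is a set $\{x,x+d,\dots,x+(k-1)d\}$ with $d\ne0$. Let $f_k(n)$ and $r_k(n)$ be the number and the maximum size of the $k$-AP-free subsets of $[n]$. Szemer\'edi's theorem \cite{Sz} says that $r_k(n)=o(n)$, while the constructions of Behrend \cite{Be} and Rankin \cite{Ra} give $r_k(n)=n^{1-o(1)}$. Quasipolynomial upper bounds are due to Kelley and Meka \cite{KM} for $k=3$, and appear for all $k$ in the recent preprint \cite{OA1}. The order of magnitude of $r_k(n)$ is unknown for every $k\ge3$.

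\begin{question}[Cameron and Erd\H{o}s \cite{CE}]\label{q:CE}
Is $f_k(n)=2^{(1+o(1))r_k(n)}$?
\end{question}

Balogh, Liu and Sharifzadeh \cite{BLS} proved that $f_k(n)=2^{O_k(r_k(n))}$ for infinitely many $n$. Our starting point is the following improvement.

\begin{theorem}[Morris, Ortega and Ru\'e \cite{MOR}]\label{thm:MOR}
For $k\ge5$, the estimate in Question \ref{q:CE} holds along an infinite sequence of $n$. For every $k\ge3$ there is $C_k$ such that $f_k(n)\le2^{C_kr_k(n)}$ for all $n$.
\end{theorem}

The first assertion is proved at scales where $r_k(n)/n$ varies slowly, and nobody knows that every large $n$ is such a scale. As a step towards Question \ref{q:CE} for all $n$, it is asked in \cite[Section 7]{MOR} whether $C_k$ can be bounded independently of $k$. We show that it can be made to tend to $1$.

\begin{theorem}\label{thm:interval}
There is a sequence $\eps_k=k^{-1+o(1)}$ such that, for all $k\ge3$ and all $n\ge1$,
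\[
2^{r_k(n)}\le f_k(n)\le2^{(1+\eps_k)r_k(n)}.
\]
\end{theorem}

Thus $f_k(n)\le2^{Cr_k(n)}$ for an absolute constant $C$. Moreover, Question \ref{q:CE} has a positive answer, with no exceptional values of $n$, whenever $k=k(n)$ tends to infinity, however slowly. We do not settle the question for fixed $k$. In Section \ref{sec:remarks} we explain why any $\eps_k<1/k$ would carry new information about $r_k(n)$ itself.

Our proof never compares $r_k$ at two different scales. In fact it uses nothing about the interval $[n]$, and it yields the following result.

\begin{theorem}\label{thm:main}
Let $c_k$ be the least constant such that
\[
f_\cX(S)\le2^{c_kr_\cX(S)}
\]
for every finite subset $S$ of a torsion-free abelian group and every family $\cX$ of $k$-APs in $S$. Then $c_k$ is finite for every $k\ge3$, and
\[
1+k^{-1}\le c_k\le1+k^{-1+o(1)}.
\]
\end{theorem}

For instance, $S$ may be the set of primes or of squares up to $n$. The family $\cX$ may consist of the progressions whose difference lies in a prescribed set. Taking $S=[k]^n\subset\bZ^n$, we also see that the number of sets with no combinatorial line is at most $2^{c_kr}$, where $r$ is the extremal number in the density Hales--Jewett theorem.

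\subsection{Counting sets free of other configurations}

The framework of \cite{MOR} covers translation-invariant linear systems in $[n]^d$ whose extremal function obeys a Behrend-type lower bound. For configurations determined by two of their points we need no such assumption. Let $K$ be a field and $X\subset K$ a finite set. A \emph{copy} of $X$ in a $K$-vector space is a set $\{a+\xi d:\xi\in X\}$ with $d\neq0$.

\begin{theorem}\label{thm:patterns}
For every $k\ge3$ there is $C=C(k)$ with the following property. Let $X$ be a $k$-element subset of a field $K$, let $S$ be a finite subset of a $K$-vector space, and let $\cX$ be any family of copies of $X$ in $S$. Then $f_\cX(S)\le2^{Cr_\cX(S)}$.
\end{theorem}

With $K=\mathbb C$ this counts the subsets of $[n]^2$, or of any finite planar set, that contain no isosceles right triangle, or no square in any orientation. With $K=\bR$ it covers homothetic copies of a finite pattern $X\subset\bR^d$, after projecting to a line injectively on $S$ and on $X$. We may forbid only the copies with positive ratio. The theorems of Kim \cite{Kim} and of Behague, Hyde, Morrison, Noel and Wright \cite{BHMNW}, proved for infinitely many $n$, therefore hold for all $n$. This case was left open in \cite{MOR}.

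With $K=\bF_3$ we obtain the upper bound in the next theorem. Its lower bound shows that the finite field analogue of Question \ref{q:CE} has a negative answer.

\begin{theorem}\label{thm:caps}
Let $f(n)$ and $r(n)$ be the number and the maximum size of the subsets of $\bF_3^n$ containing no line. Then $f(n)\le2^{O(r(n))}$ for all $n$, and $f(n)\ge2^{1.018\,r(n)}$ for infinitely many $n$.
\end{theorem}

For general systems, a polynomial lower bound can replace the Behrend-type bound. Following \cite{MOR}, let $A\in\bZ^{m\times kd}$ encode a system of linear equations in the coordinates of $x_1,\dots,x_k\in\bZ^d$. Call $A$ \emph{translation-invariant} if every tuple with $x_1=\dots=x_k$ is a solution, and call these solutions \emph{trivial}. Let $r_A(n)$ be the largest size of a subset of $[n]^d$ with only trivial solutions.

\begin{theorem}\label{thm:systems}
Let $A\in\bZ^{m\times kd}$ be translation-invariant, and suppose that $r_A(n)\ge cn^{d-\beta}$ for all $n$, where $c>0$ and $0<\beta<1/(k-1)$. Then there is a constant $C$ such that $f_\cX(S)\le2^{Cr_\cX(S)}$ for every finite $S\subset\bZ^d$ and every family $\cX$ of sets $\{x_1,\dots,x_k\}\subset S$ arising from non-trivial solutions.
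\end{theorem}

\subsection{Further context and main tools}

The lower bound in \eqref{eq:naive} is wrong by a constant factor in the exponent for Sidon sets \cite{ST} and, for infinitely many $n$, for $C_6$-free graphs \cite{MS}. Yang \cite{Ya} has recently shown that it is asymptotically correct for $C_4$-free graphs. For a general graph $H$ containing a cycle, Ferber, McKinley and Samotij \cite{FMS} obtained the right order in the exponent when the extremal number grows like a power of $n$. In Section \ref{sec:statements} we give a necessary and sufficient condition for a bound of the right order to hold throughout a monotone class of hypergraphs of bounded codegree: independent sets must exceed the bound given by the deletion method by a power of the average degree.

Our proofs have two ingredients. The first is the container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}, iterated as in \cite{MS,FMS,MOR}. We need containers that are nearly independent up to a small error, and we build them with the hard-core approach of Campos and Samotij \cite{CS}.

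The second ingredient replaces supersaturation. Instead of moving a container to a shorter interval, we find a large $\cX$-free set \emph{inside} it. To do so we map the container randomly to a torus and keep the points that land in a fixed set with very few progressions. Random maps of this kind go back to Green and Wolf \cite{GW} and were applied to arbitrary sets by O'Bryant \cite{OB}. For Theorem \ref{thm:main}, the fixed set must have measure $1-k^{-1+o(1)}$ and contain at most a proportion $k^{-4k}$ of all $k$-APs. We construct it in Appendix \ref{app}.

\subsection{Notation}

Hypergraphs are finite, with non-empty vertex set and with all edges of size at least $2$. We write $i(\cH)$ for the number of independent sets of $\cH$ and $\alpha(\cH)$ for their maximum size. For $U\subset V(\cH)$, we write $e(U)$ and $\alpha(U)$ for the number of edges and the independence number of $\cH[U]$. The \emph{codegree} of $\cH$ is the maximum number of edges through a pair of vertices. We write $\log$ for the natural logarithm and $H$ for binary entropy in bits. Recall that, for $0<y\le1/2$,
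\[
\sum_{j\le yN}\binom Nj\le2^{H(y)N}\qquad\text{and}\qquad H(y)\le y\log_2(e/y).
\]
Finally, $\bT=\bR/\bZ$, and $\mu$ is the Haar probability measure on $\bT^D$.

\section{Main theorem statements}\label{sec:statements}

The upper bounds in the introduction come from statements about hypergraphs that involve no arithmetic. The first is phrased in terms of the following notion.

\begin{definition}
A \emph{$(\rho,\sigma)$-sieve} for $\cH$ is a random set $\mathbf R\subset V(\cH)$ such that $\Pr(v\in\mathbf R)\ge\rho$ for every vertex $v$ and $\Pr(e\subset\mathbf R)\le\sigma$ for every edge $e$.
\end{definition}

\begin{theorem}\label{thm:sharp}
Let $k\ge8$ and $0\le\eps\le1/2$. If a $k$-uniform hypergraph $\cH$ of codegree at most $k^2$ has a $(1-\eps,k^{-4k})$-sieve, then
\[
\log_2i(\cH)\le\Big(\frac1{1-\eps}+\frac Ck\Big)\alpha(\cH),
\]
where $C$ is an absolute constant.
\end{theorem}

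Much less is needed for a bound up to a constant factor. For $U\subset V(\cH)$, let $\tau(U)$ be the least size of a family of pairs such that every edge of $\cH[U]$ contains one of the pairs. If $\cH$ has codegree at most $\Delta$, then
\begin{equation}\label{eq:tau}
\tau(U)\le e(U)\le\Delta\tau(U).
\end{equation}

\begin{definition}
Let $c,\beta>0$. A hypergraph $\cH$ is \emph{$(c,\beta)$-thin} if, for all $U\subset V(\cH)$ and $\lambda\ge1$,
\[
\tau(U)\le\lambda|U|\quad\Longrightarrow\quad\alpha(U)\ge c\lambda^{-\beta}|U|.
\]
\end{definition}

By the deletion method, every $k$-uniform hypergraph of bounded codegree is thin with $\beta=1/(k-1)$. Any smaller exponent gives a counting theorem.

\begin{theorem}\label{thm:thin}
Let $\cH$ be a $(c,\beta)$-thin hypergraph with edges of size at most $k$, where $\beta<1/(k-1)$. Then $\log_2i(\cH)\le C\alpha(\cH)$, where $C$ depends only on $k$, $c$ and $\beta$.
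\end{theorem}

This condition is also necessary.

\begin{theorem}\label{thm:converse}
Let $k\ge3$, and let $\cH$ be $k$-uniform with codegree at most $\Delta$. Suppose that $\log_2i(\cG)\le C\alpha(\cG)$ for every subhypergraph $\cG$ of $\cH$. Then $\cH$ is $(c,\beta)$-thin for some $c>0$ and $\beta<1/(k-1)$ depending only on $k$, $\Delta$ and $C$.
\end{theorem}

Consider a class of $k$-uniform hypergraphs of bounded codegree, $k\geq3$, that is closed under taking subhypergraphs. The last two theorems say that $i(\cH)=2^{O(\alpha(\cH))}$ throughout the class if and only if its members are uniformly thin with an exponent below $1/(k-1)$.

Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorems \ref{thm:thin} and \ref{thm:converse} in Section \ref{sec:constant}. The arithmetic results are deduced in Section \ref{sec:applications}.

\section{Tools}

\subsection{Iterating a sieve}

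Intersect $U$ with $j$ independent copies of a $(\rho,\sigma)$-sieve, and delete one vertex from each surviving edge. Taking expectations gives
\begin{equation}\label{eq:sieve}
\alpha(U)\ge\rho^j|U|-\sigma^je(U)\qquad\text{for all }j\ge0.
\end{equation}
Keeping vertices independently gives a sieve with $\sigma=\rho^k$. Any improvement on this is enough for thinness.

\begin{lemma}\label{lem:power}
Let $\cH$ have codegree at most $\Delta$, where $\Delta\geq1$. Let $0<\rho<1$, $0<\sigma<\rho^k$ and $b>0$, and suppose that $\alpha(U)\ge b(\rho^j|U|-\sigma^je(U))$ for all $U$ and $j$. Then $\cH$ is $(c,\beta)$-thin with
\[
\beta=\frac{\log(1/\rho)}{\log(\rho/\sigma)}<\frac1{k-1},\qquad c=\frac{b\rho}2(2\Delta)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Suppose that $\tau(U)\le\lambda|U|$, and take the least $j$ with $(\rho/\sigma)^j\ge2\Delta\lambda$. By \eqref{eq:tau} we have $\sigma^je(U)\le\rho^j|U|/2$, so $\alpha(U)\ge b\rho^j|U|/2$. By the minimality of $j$, we have $\rho^{j-1}=(\rho/\sigma)^{-\beta(j-1)}\ge(2\Delta\lambda)^{-\beta}$.
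\end{proof}

\subsection{Hypergraph containers}

The next lemma is a variant of \cite[Theorem B]{CS}, and its fingerprints follow that paper. The last part of the proof is a switching argument; one of the same kind is used in \cite{CPP}. We include a full proof of the form we need.

\begin{lemma}\label{lem:containers}
Let $\cH$ have $N$ vertices and edges of size at most $k$, and let $0<2p\le\delta<1/2$. There is a family $\cC$ of at most $2^{H(p/\delta)N}$ vertex sets such that:
\begin{enumerate}
\item[(i)] every independent set is contained in a member of $\cC$;
\item[(ii)] every $C\in\cC$ has a subset $U$ with $|U|\ge(1-2\delta)|C|$ and $\tau(U)\le p^{1-k}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_p$ contain each vertex of $V=V(\cH)$ independently with probability $p$. For $F\subset V$ put
\[
P(F)=\Pr(F\cup V_p\text{ is independent}),\qquad C(F)=\{v:P(F\cup\{v\})\ge(1-\delta)P(F)\}.
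\]
Given an independent set $I$, choose a maximal $F\subset I$ with $P(F)\le(1-\delta)^{|F|}$. Such a set exists, since the empty set satisfies the inequality. Clearly $F\subset C(F)$. For $v\in I\setminus F$, maximality gives $P(F\cup\{v\})>(1-\delta)^{|F|+1}\ge(1-\delta)P(F)$. Hence $I\subset C(F)$. Also $P(F)\ge\Pr(V_p=\varnothing)=(1-p)^N$, so
\[
|F|\le N\frac{\log(1-p)}{\log(1-\delta)}\le\frac{pN}\delta.
\]
Let $\cC$ consist of the sets $C(F)$ obtained in this way. It has the required size and satisfies (i).

For (ii), fix $C=C(F)$. Let $\mathbf J$ be distributed as $V_p$ conditioned on $F\cup V_p$ being independent. For a possible value $J$ of $\mathbf J$, define
\[
U(J)=\{v\in C:F\cup J\cup\{v\}\text{ is independent}\}.
\]
Each $v\in C$ lies in $U(\mathbf J)$ with probability $P(F\cup\{v\})/P(F)$, so
\begin{equation}\label{eq:lost}
\bE\,|C\setminus U(\mathbf J)|\le\delta|C|.
\end{equation}
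Among the minimal sets $E$ for which $F\cup J\cup E$ is not independent, let $\cG(J)$ consist of those with $|E|\ge2$. These sets are disjoint from $F\cup J$. Every edge inside $U(J)$ contains one of them, and therefore $\tau(U(J))\le|\cG(J)|$.

Consider a triple $(J,E,v)$ with $v\in E\in\cG(J)$, and put $Y=E\setminus\{v\}$ and $J'=J\cup Y$. By the minimality of $E$, the set $F\cup J'$ is independent, so
\[
\Pr(\mathbf J=J)=\Pr(\mathbf J=J')\Big(\frac{1-p}p\Big)^{|Y|}.
\]
Fix an edge $e\subset F\cup J'\cup\{v\}$, chosen in terms of $J'$ and $v$ only. The set $e\setminus(F\cup J)$ is contained in $E$, and hence equals $E$ by minimality. Thus $Y$ is a subset of $e\setminus\{v\}$, a set of size at most $k-1$. Since $(J',v,Y)$ determines $(J,E,v)$,
\begin{equation}\label{eq:switch}
2\,\bE\,|\cG(\mathbf J)|\le\bE\sum_{E\in\cG(\mathbf J)}|E|\le\sum_{J',v}\Pr(\mathbf J=J')\Big(1+\frac{1-p}p\Big)^{k-1}\le p^{1-k}N.
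\end{equation}
By \eqref{eq:lost}, \eqref{eq:switch} and Markov's inequality, each of the events $|C\setminus U(\mathbf J)|>2\delta|C|$ and $|\cG(\mathbf J)|>p^{1-k}N$ has probability less than $1/2$. Take $U=U(J)$ for an outcome avoiding both.
\end{proof}

\section{Bounds with a constant close to one}\label{sec:sharp}

In this section and the next we write $a=\alpha(\cH)$ and
\[
\varphi(x)=\max\{\log_2i(\cH[W]):W\subset V(\cH),\ |W|\le xa\}.
\]
Trivially $\varphi(x)\le xa$, and $\varphi(x)=\log_2i(\cH)$ for large $x$. We will use containers to pass from large $x$ to $x$ close to $1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $j\ge1$ and $|W|\le k^ja$. Apply Lemma \ref{lem:containers} to $\cH[W]$ with $p=k^{-4j}$ and $\delta=1/k$. The base $2$ logarithm of the number of containers is at most
\[
H(k^{1-4j})k^ja\le\theta_ja,\qquad\text{where }\theta_j=4jk^{1-3j}\log_2k.
\]
Let $C$ be a container, and let $U\subset C$ be given by the lemma. By \eqref{eq:tau},
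\[
e(U)\le k^2\cdot k^{4j(k-1)}\cdot k^ja\le k^{4jk-1}a.
\]
Then \eqref{eq:sieve} gives $a\ge(1-\eps)^j|U|-a/k$. Consequently $|C|\le x_ja$, where
\[
x_j=\frac{1+1/k}{1-2/k}\,(1-\eps)^{-j}.
\]
We conclude that $\varphi(k^j)\le\varphi(x_j)+\theta_ja$. For $j\ge2$ we have $x_j\le2^{j+1}\le k^{j-1}$, because $k\ge8$ and $\eps\le1/2$. Iterating,
\[
\log_2i(\cH)\le\varphi(x_1)+a\sum_{j\ge1}\theta_j\le\Big(x_1+O\Big(\frac{\log k}{k^2}\Big)\Big)a.
\]
Since $x_1=(1-\eps)^{-1}+O(1/k)$, the theorem follows.
\end{proof}

\section{Bounds up to a constant}\label{sec:constant}

\subsection{Sufficiency}

Under the weaker hypothesis of thinness we halve the containers at each step.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Choose $\eta>0$ such that $\gamma=(1+\eta)(k-1)\beta<1$. Choose $x_0\ge8$ such that $x_0^{1-\gamma}>4^{1+\beta}/c$. Let $x\ge x_0$ and $|W|\le xa$, and apply Lemma \ref{lem:containers} to $\cH[W]$ with $p=x^{-1-\eta}$ and $\delta=1/4$.

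Suppose that some container has more than $xa/2$ elements. Its subset $U$ satisfies $|U|\ge xa/4$ and $\tau(U)\le p^{1-k}xa\le4p^{1-k}|U|$. By thinness,
\[
a\ge c\,(4p^{1-k})^{-\beta}\,\frac{xa}4=c\,4^{-1-\beta}x^{1-\gamma}a>a,
\]
a contradiction. Hence $\varphi(x)\le\varphi(x/2)+xH(4x^{-1-\eta})\,a$ for all $x\geq x_0$. The quantity $xH(4x^{-1-\eta})=O(x^{-\eta}\log x)$ is summable over $x=2^jx_0$. Together with $\varphi(x_0)\le x_0a$, this proves the theorem.
\end{proof}

\subsection{Necessity}

A sparse hypergraph always has many independent sets (see \cite{CDM} for sharper results). A counting bound therefore forces a logarithmic gain over the deletion method. By sampling edges we turn this gain into a power.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We may assume that $C,\Delta\ge1$. For a large integer $\ell$, put
\[
p=\frac{\ell^{-1/(k-1)}}{10},\qquad\rho=\frac{p\log_2(1/p)}{4C},\qquad\sigma=\frac{3\rho\log(e/\rho)}\ell.
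\]
As $\ell\to\infty$, the quantity $\ell\rho^{k-1}$ has order $(\log\ell)^{k-1}$, while $\log(e/\rho)$ has order $\log\ell$. Since $k\ge3$, we can fix $\ell$ so that $\sigma<\rho^k<1$. Let $N_0=\max(10/p,1/\rho)$.

We first claim that every subhypergraph $\cG$ with $N\ge N_0$ vertices and at most $\ell N$ edges has $\alpha(\cG)\ge\rho N$. By Harris's inequality, a $p$-random set of its vertices is independent with probability at least $(1-p^k)^{\ell N}\ge e^{-pN/50}$. By Chernoff's bound, it has size at most $pN/2$ with probability at most $e^{-pN/8}$. Each particular set of size greater than $pN/2$ has probability at most $p^{pN/2}$. As $pN\ge10$ and $p\le1/10$, it follows that
\[
i(\cG)\ge p^{-pN/2}\big(e^{-pN/50}-e^{-pN/8}\big)\ge p^{-pN/2}e^{-pN/8}\ge p^{-pN/4}.
\]
The hypothesis $\log_2 i(\cG)\le C\alpha(\cG)$ now proves the claim.

Next we show that every set $U$ with $N=|U|\ge N_0$ has a subset $U'$ with $|U'|\ge\rho N$ and $e(U')\le\sigma e(U)$. We may assume that $e(U)>0$. Form $\cG$ on $U$ by sampling $\ell N$ edges of $\cH[U]$ uniformly and independently. Put $t=\lceil\rho N\rceil\le2\rho N$. The probability that some $t$-set spanning more than $\sigma e(U)$ edges of $\cH$ is independent in $\cG$ is at most
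\[
\binom Nt e^{-\sigma\ell N}\le(e/\rho)^{2\rho N}(e/\rho)^{-3\rho N}<1.
\]
Fix an outcome with no such set. By the claim, $\cG$ has an independent $t$-set, and we take it as $U'$.

Finally, given any $U$ and $j$, try to apply this step $j$ times. If we succeed, deleting one vertex from each remaining edge gives $\alpha(U)\ge\rho^j|U|-\sigma^je(U)$. Otherwise we reach a set of size less than $N_0$, so that $\rho^j|U|<N_0$. Since single vertices are independent, $\alpha(U)\ge\rho^j|U|/N_0$ in this case. Lemma \ref{lem:power} therefore applies with $b=1/N_0$.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to construct sieves. For a fixed pattern we only have to beat independent sampling, and a small Fourier perturbation does this. Such perturbations are familiar from the study of non-Sidorenko systems; see for instance \cite{KLM}.

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
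Let $V$ be the vector space, write $X=\{\xi_1,\dots,\xi_k\}$, and let $\cH$ be the hypergraph on $S$ with edge set $\cX$. Two points and their positions in a copy determine that copy, so $\cH$ has codegree at most $k^2$.

Let $\Lambda=(X-X)\setminus\{0\}$, and let $\chi$ be a Haar-random character of the discrete additive group $V\times K$. For $x\in S$ define
\[
g(x)=\frac1{|\Lambda|}\sum_{u\in\Lambda}\chi(ux,u).
\]
Since $\Lambda=-\Lambda$, we have $g(x)\in[-1,1]$, and $\bE\,g(x)=0$ because $0\notin\Lambda$. Put $t=2^{-k-1}k^{-6}$. Given $\chi$, place each $x$ in $\mathbf R$ independently with probability $(1-tg(x))/2$. Then $\Pr(x\in\mathbf R)=1/2$.

Consider a copy $x_j=a+\xi_jd$ with $d\ne0$. For $J\subset[k]$, orthogonality of characters gives
\[
m_J:=\bE\prod_{j\in J}g(x_j)=|\Lambda|^{-|J|}\,\Big|\Big\{u\in\Lambda^J:\sum_{j\in J}u_j=\sum_{j\in J}u_j\xi_j=0\Big\}\Big|\in[0,1].
\]
This vanishes for $|J|=1$ and $|J|=2$. For $J=\{1,2,3\}$, the solution $(\xi_2-\xi_3,\xi_3-\xi_1,\xi_1-\xi_2)$ shows that $m_J\ge k^{-6}$. The copy therefore lies in $\mathbf R$ with probability
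\[
2^{-k}\sum_{J\subset[k]}(-t)^{|J|}m_J\le2^{-k}\big(1-t^3k^{-6}+2^kt^4\big)=2^{-k}\big(1-t^3k^{-6}/2\big).
\]
Thus $\cH$ has a $(1/2,\sigma)$-sieve with $\sigma=\sigma(k)<2^{-k}$. Apply \eqref{eq:sieve}, Lemma \ref{lem:power} and Theorem \ref{thm:thin}.
\end{proof}

For long progressions we use the following construction, which is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:torus}
Let $\gamma>0$ and let $k$ be sufficiently large. There are $D\ge1$ and measurable sets $W,\Omega\subset\bT^D$ with $\mu(W)\le k^{-1+\gamma}$ and $\mu(\Omega)\le k^{-4k}$ such that, whenever $x,x+d,\dots,x+(k-1)d$ all lie outside $W$, we have $d\in\Omega$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:interval}]
The group generated by $S$ is isomorphic to some $\bZ^m\subset\bQ^m$, and a $k$-AP is a copy of $\{0,\dots,k-1\}\subset\bQ$. So $c_k$ is finite by Theorem \ref{thm:patterns}, and the hypergraph with edge set $\cX$ has codegree at most $k^2$.

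Fix $0<\gamma<1$, let $k$ be large, and take $W$ and $\Omega$ from Proposition \ref{prop:torus}. Let $\phi\colon\bZ^m\to\bT^D$ be a uniformly random homomorphism, let $z\in\bT^D$ be uniform and independent of $\phi$, and put
\[
\mathbf R=\{x\in S:z+\phi(x)\notin W\}.
\]
Each point of $S$ lies in $\mathbf R$ with probability $1-\mu(W)$. If a $k$-AP with difference $d$ lies in $\mathbf R$, then $\phi(d)\in\Omega$. Since $d\ne0$, the point $\phi(d)$ is uniform in $\bT^D$. Hence $\mathbf R$ is a $(1-k^{-1+\gamma},k^{-4k})$-sieve, and Theorem \ref{thm:sharp} gives $c_k\le1+O(k^{-1+\gamma})$.

For the lower bound, let $S$ be a single $k$-AP and $\cX=\{S\}$. Since $1-2^{-k}\ge1-\frac1{2k}\ge2^{-1/k}$,
\begin{equation}\label{eq:lower}
c_k\ge\frac{\log_2(2^k-1)}{k-1}\ge\frac{k-1/k}{k-1}=1+\frac1k.
\end{equation}
This proves Theorem \ref{thm:main}. Theorem \ref{thm:interval} follows with $\eps_k=c_k-1$.
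\end{proof}

Taking disjoint unions of progressions gives arbitrarily large examples with the ratio in \eqref{eq:lower}. The lower bound for cap sets uses the same idea, in the manner of the blow-up constructions of \cite{ST,MS}.

\begin{proof}[Proof of Theorem \ref{thm:caps}]
The upper bound is Theorem \ref{thm:patterns} with $X=K=\bF_3$. For the lower bound, take a line-free set $B\subset\bF_3^{n-1}$ of size $r(n-1)$, and choose a proper subset $Y_b\subsetneq\bF_3$ for each $b\in B$. A line in $\bF_3^{n-1}\times\bF_3$ projects to a line or to a point, so $\bigcup_b\{b\}\times Y_b$ is line-free. Hence $f(n)\ge7^{r(n-1)}$.

Ellenberg and Gijswijt \cite{EG} proved that $r(n)=o(2.756^n)$. So $r(n)\le2.756\,r(n-1)$ for infinitely many $n$. For these $n$ we have $\log_2f(n)/r(n)\ge(\log_27)/2.756>1.018$.
\end{proof}

For general systems the codegree may be unbounded, so we verify thinness directly.

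\begin{proof}[Proof of Theorem \ref{thm:systems}]
Let $U\subset S$ satisfy $\tau(U)\le\lambda|U|$, fix a family of pairs witnessing this, and put $n=\lceil\lambda\rceil$. Let $B\subset\{0,\dots,n-1\}^d$ be a set of size $r_A(n)$ with only trivial solutions. Let $s\ge2$ be an integer exceeding the $\ell^1$-norm of every row of $A$. Consider the disjoint boxes
\[
T_b=\frac b{sn}+\Big[0,\frac1{s^2n}\Big)^d\subset\Big[0,\frac1s\Big)^d\qquad(b\in B)
\]
as subsets of $\bT^d$. Their union has measure $\rho\ge cs^{-2d}n^{-\beta}$.

Suppose that points $y_j\in T_{b_j}$, $1\le j\le k$, solve the system modulo $1$. Each row evaluates to a number of absolute value less than $1$, so they solve it over $\bR$. Multiplying by $sn$, we see that each row evaluates at $(b_1,\dots,b_k)$ to an integer of absolute value less than $1$. Thus $(b_1,\dots,b_k)$ is a solution, and $b_1=\dots=b_k$.

Map $x\in U$ to $z+\theta x$, with $z\in\bT^d$ and $\theta\in\bT$ uniform and independent. This map sends solutions to solutions. Keep the points that land in a box. Then delete one point from each of the fixed pairs whose points land in the same box. By the previous paragraph, what remains is $\cX$-free. A point is kept with probability $\rho$, and two distinct points land in the same box with probability at most $2\rho/(s^2n)\le\rho/(2\lambda)$. Therefore
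\[
\alpha(U)\ge\rho|U|/2\ge\tfrac12cs^{-2d}(2\lambda)^{-\beta}|U|,
\]
and Theorem \ref{thm:thin} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Question \ref{q:CE} remains open for fixed $k$ and all $n$. By \eqref{eq:lower}, a positive answer has to use something specific to intervals. There is also a concrete obstacle at $\eps_k=1/k$.

Let $B\subset\bZ/n\bZ$ contain no $k$-term progression with non-zero difference. Each residue class in $B$ meets $[kn]$ in $k$ points. Choosing a proper subset of each class gives $(2^k-1)^{|B|}$ different $k$-AP-free sets, the largest of which has size $(k-1)|B|$. A bound $f_k(kn)\le2^{(1+\eps)r_k(kn)}$ therefore implies
\[
r_k(kn)\ge\frac{\log_2(2^k-1)}{1+\eps}\,|B|.
\]
For $\eps<1/k$ this beats the product construction by a constant factor, for every choice of $B$. We do not know how to do so at every scale. The simplest case is the following.

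\begin{question}
Is there $c>0$ such that $r_3(3n)\ge(2+c)|B|$ for all large $n$ and all progression-free sets $B\subset\bZ/n\bZ$?
\end{question}

It would also be interesting to remove the factor $k^{o(1)}$ from Theorem \ref{thm:main}.

\begin{question}
Is $c_k=1+O(1/k)$? What is the value of $c_3$?
\end{question}

\appendix
\section{A Rankin-type construction of density close to one}\label{app}

We prove Proposition \ref{prop:torus}. The construction follows Rankin's scheme \cite{Ra}, in which the squared norm compresses many coordinates into one at the price of doubling the degree. Random unions of shells were used to meet long progressions by Green \cite{Gr} and Hunter \cite{Hu}. The dilation that clears small denominators is borrowed from Fox and Hunter \cite{FH}. See also \cite{OA2} for recent work on long progressions.

The difficulty is that a polynomial sequence on the torus may be nearly periodic, with some period $q$. If $q$ is small, a dilation removes the period. If $q$ is large, we apply the inductive construction only on a part of the torus of measure about $1/q$, chosen to contain a whole residue class of the sequence.

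Fix $0<\eta<1/4$, and put
\[
D=\lfloor k^{\eta^2/2}\rfloor,\qquad L_j=k^{3\eta/2}D^{j/2},\qquad h(m)=k^{2\eta}m^{\eta-1}.
\]
Implied constants may depend on $\eta$ and on the parameters $s$ and $j$ below, and $k$ is large in terms of these. A \emph{polynomial of degree $s$} is a map $\bR\to\bR^D$, or $\bR\to\bR$, whose coordinates are real polynomials of degree at most $s$. We write
\[
\osc_m(P)=\max\{\|P(n)-P(n')\|_\infty:n,n'\in\{0,\dots,m-1\}\}.
\]
We say that $P$ \emph{$m$-avoids} $W\subset\bT^D$ if $P(n)\bmod1$ lies outside $W$ for all integers $0\le n<m$.

\subsection{Polynomial sequences}

Let $P$ have degree $s$, and let $n_0,\dots,n_s$ be distinct integers in $[0,k]$. Cramer's rule for the Vandermonde system gives two facts.
\begin{enumerate}
\item[(I1)] If $\|P(n_i)-y\|_\infty\le\zeta$ for all $i$, then the coefficients of $P-y$, and also $\osc_k(P)$, have size at most $k^{O(1)}\zeta$.
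\item[(I2)] If $P(n_i)$ is integral for all $i$, then $\prod_{i<l}(n_l-n_i)\cdot P$ has integer coefficients.
\end{enumerate}

\begin{lemma}\label{lem:cells}
Let $m\le k\le M$ be positive integers and let $v\ge1$. Divide $\bT^D$ into half-open cubical cells of side $1/M$. There is a union $X$ of cells with $\mu(X)=O(D\log M/v)$ such that, if a polynomial $P$ of degree $s$ $m$-avoids $X$, then $P(0),\dots,P(m-1)$ occupy fewer than $v$ cells.
\end{lemma}

\begin{proof}
Consider one coordinate $P_i$, whose coefficients we may take in $[0,1)$. The sequence $(\lfloor MP_i(n)\rfloor)_{n<m}$ is determined by the position of the coefficient vector relative to $M^{O(1)}$ hyperplanes in $\bR^{s+1}$. An arrangement of $t$ such hyperplanes has $O(t^{s+1})$ faces. So the number $B$ of possible sets of occupied cells is at most $M^{O(D)}$.

Select each cell independently with probability $\pi=\min(1,\log(3B)/v)$. With probability at least $2/3$, the selection meets each of these sets that has at least $v$ cells. With probability at least $1/2$, it has measure at most $2\pi$.
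\end{proof}

The \emph{denominator} of a polynomial with rational coefficients is the least common denominator of all its coefficients. If $R$ has denominator $q$, then $R(n)\bmod1$ depends only on $n\bmod q$.

\begin{lemma}\label{lem:values}
Let $R$ be a rational polynomial of degree $s$ with $R(0)=0$ and denominator $q\le k^{s^2}$, and let $m\le k$. Then $R(0),\dots,R(m-1)$ take at least $k^{-o(1)}\min(m,q)$ values modulo $1$, uniformly in $R$ and $m$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. We prove the bound with $k^{-2\kappa-o(1)}$ in place of $k^{-o(1)}$, so we may assume that $m\ge k^\kappa$ and $q>1$. For each prime $p\mid q$, some coordinate of $qR$ is a non-zero polynomial modulo $p$. By the Chinese remainder theorem, some integer combination $f\in\bZ[x]$ of the coordinates of $qR$ is non-zero modulo every prime $p\mid q$. We have $f(0)=0$, and it suffices to count the values of $f$ modulo $q$. We use the standard estimates that $q$ has $k^{o(1)}$ divisors and that $s^{\omega(q)}=k^{o(1)}$, where $\omega(q)$ is the number of primes dividing $q$.

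Suppose that a divisor $g$ of $q$ divides $f'(n)$ for $s$ distinct integers $n$ in an interval of length $\ell\ge1$. By (I2) applied to $f'/g$, there is a positive integer $V\le\ell^{s^2}$ such that $g$ divides every coefficient of $Vf'$. For each prime $p\mid g$, some non-constant coefficient of $f$ is coprime to $p$. Hence $g\mid s!\,V$, and $\ell\ge(g/s!)^{1/s^2}$. It follows that a divisor $g>k^\kappa$ of $q$ divides $f'(n)$ for only $O(mk^{-\kappa/s^2})$ integers $0\le n<m$. Summing over divisors, at least half of these integers have $\gcd(f'(n),q)\le k^\kappa$. So there is $g\le k^\kappa$ for which the set
\[
G=\{0\le n<m:\gcd(f'(n),q)=g\}
\]
has size at least $k^{-o(1)}m$.

Fix an integer $c$, and let $n\in G$ satisfy $f(n)\equiv c\pmod q$. Let $p^e$ and $p^t$ be the exact powers of a prime $p$ dividing $q$ and $g$. If $e>2t$, Hensel's lemma gives a $p$-adic root of $f-c$ congruent to $n$ modulo $p^{e-t}$. There are at most $s$ such roots. Hence $n$ lies in one of at most $s^{\omega(q)}$ classes modulo $\prod_{p:\,e>2t}p^{e-t}$, and this modulus is at least $q/g^2$. Each value of $f$ modulo $q$ is therefore taken at most $k^{o(1)}(1+mk^{2\kappa}/q)$ times on $G$, which gives the required bound.
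\end{proof}

\subsection{The inductive construction}

\begin{lemma}\label{lem:induction}
Let $j\ge0$ and $s\ge1$. For each $1\le m\le k$ there is a measurable $W\subset\bT^D$ with $\mu(W)=O(h(m))$ and the following property. Every polynomial $P$ of degree $s$ that $m$-avoids $W$ is a sum $P=R+E$ of polynomials of degree $s$, where $R$ is rational with $R(0)=0$ and denominator at most $k^{s^2}$, and $\osc_m(E)\le e^{-L_j}$.
\end{lemma}

\begin{proof}
If $m\le k^{2\eta}$, then $h(m)\ge1$ and we take $W=\bT^D$. For larger $m$ we use induction on $j$, for all $s$ at once.

\smallskip\noindent\emph{The base case.}
Let $W_0$ be given by Lemma \ref{lem:cells} with $M=\lceil e^{2L_0}\rceil$ and $v=m/s$. Its measure is $O(DL_0/m)=O(h(m))$. If $P$ $m$-avoids $W_0$, then some cell contains $s+1$ of its terms. So there are distinct integers $0\le n_0,\dots,n_s<m$, a point $y$ and vectors $z_i\in\bZ^D$ with $\|P(n_i)-z_i-y\|_\infty\le1/M$. Let $\widetilde R$ be the polynomial of degree $s$ with $\widetilde R(n_i)=z_i$, and put $R=\widetilde R-\widetilde R(0)$ and $E=P-R$. By (I2), the denominator of $R$ is at most $k^{s^2}$. By (I1), $\osc_m(E)\le k^{O(1)}/M\le e^{-L_0}$.

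\smallskip
Now assume the lemma for $j$ and degree $2s$. We prove it for $j+1$ and degree $s$ in two steps.

\smallskip\noindent\emph{Step 1: polynomials of small oscillation.}
We claim that for each $\ell\le k$ there is $Z_\ell\subset\bT^D$ with $\mu(Z_\ell)=O(h(\ell))$ such that, for all $P$ of degree $s$,
\begin{equation}\label{eq:Z}
P\text{ $\ell$-avoids }Z_\ell\ \text{ and }\ \osc_\ell(P)\le e^{-L_0/2}\quad\Longrightarrow\quad\osc_\ell(P)\le e^{-2L_{j+1}}.
\end{equation}
For $\ell\le k^{2\eta}$ we take $Z_\ell=\bT^D$. Otherwise let $W'$ be given by the induction hypothesis for degree $2s$ and length $\ell$. Put $B=e^{L_j/3}$, and define $\psi\colon\bR\to\bR^D$ and $\Phi\colon\bT^D\to[0,D)$ by
\[
\psi(y)=(B^{-2}y,B^{-1}y,\dots,B^{D-3}y),\qquad\Phi(x)=\sum_{i=1}^D\{x_i\}^2,
\]
where $\{\cdot\}$ is the fractional part. By averaging, there is $b\in[0,1)^D$ such that the set of $x$ with $b+\psi(\Phi(x))\in W'$ modulo $1$ has measure at most $\mu(W')$. Let $Z_\ell$ be this set together with all points having a coordinate within $e^{-L_0/2}$ of $0$. The added points have measure at most $2De^{-L_0/2}\le h(\ell)$.

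Let $P$ satisfy the hypotheses of \eqref{eq:Z}. No coordinate of $P(0)$ is within $e^{-L_0/2}$ of an integer. So, after subtracting an integer vector, we have $P(n)\in[0,1)^D$ for all integers $0\le n<\ell$. Then $\Phi(P(n))=Q(n)$, where $Q=\|P\|_2^2$ has degree $2s$, and $b+\psi(Q)$ $\ell$-avoids $W'$.

Let $w_i=B^i\osc_\ell(Q)$ for $-2\le i\le D-3$. By the induction hypothesis, $B^iQ$ is the sum of a rational polynomial of denominator at most $k^{4s^2}$ and a polynomial of oscillation at most $B^{-3}$. Suppose that $w_i\le B^{-1}$. Then the rational part has oscillation at most $2B^{-1}<k^{-4s^2}$, so its oscillation is zero. Hence $w_i\le B^{-3}$, and in particular $Bw_i\le B^{-1}$. Since $w_{-2}\le B^{-2}D\le B^{-1}$, this argument applies to each $i$ in turn. At $i=D-3$ it gives $\osc_\ell(Q)\le\zeta$, where $\zeta=B^{-D}$.

Write $P(n)=\sum_{i=0}^sa_in^i$. By (I1), $\|a_i\|_2\le k^{O(1)}$, and the non-constant coefficients of $Q$ have size at most $k^{O(1)}\zeta$. The coefficient of $n^{2i}$ in $Q$ is
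\[
\|a_i\|_2^2+2\sum_{i<l\le\min(s,2i)}\langle a_l,a_{2i-l}\rangle.
\]
Downward induction on $i$ gives $\|a_i\|_2\le k^{O(1)}\zeta^{2^{i-s-1}}$ for $1\le i\le s$. Therefore
\[
\osc_\ell(P)\le k^{O(1)}\exp(-2^{-s}DL_j/3)\le e^{-2L_{j+1}},
\]
because $L_{j+1}=\sqrt D\,L_j$. This proves \eqref{eq:Z}. Note that every translate of $Z_\ell$ also satisfies \eqref{eq:Z}.

\smallskip\noindent\emph{Step 2: removing the period.}
Let $N=\lfloor k^\eta\rfloor!$, so that $N\le e^{L_0/2}$. Let $u$ range over the powers of $2$ with $k^\eta/2\le u\le m$, and put $m_u=\lceil m/(4u)\rceil$. Let $X_u$ be given by Lemma \ref{lem:cells} with $M=4k^{s^2}$ and $v=uk^{-\eta^2/4}$. Let $X_u^+$ be its closed $e^{-L_0}$-neighbourhood in the supremum metric. Then
\[
\mu(X_u^+)\le(1+2Me^{-L_0})^D\mu(X_u)=O\big(k^{3\eta^2/4}u^{-1}\log k\big).
\]
By averaging, there is a translate $Z'_u$ of $Z_{m_u}$ with $\mu(X_u^+\cap Z'_u)\le\mu(X_u^+)\mu(Z_{m_u})$. With $W_0$ as in the base case for degree $s$ and length $m$, define
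\[
W=W_0\cup\{x:Nx\in Z_m\}\cup\bigcup_u\big(X_u^+\cap Z'_u\big).
\]
The first two sets have measure $O(h(m))$. Since $h(m_u)\le(4u)^{1-\eta}h(m)$, the remaining sets have total measure
\[
O\Big(h(m)\,k^{3\eta^2/4}\log k\sum_uu^{-\eta}\Big)=O\big(h(m)\,k^{-\eta^2/4}\log k\big).
\]
Thus $\mu(W)=O(h(m))$.

Suppose that $P$ has degree $s$ and $m$-avoids $W$. The base case gives $P=R+E$ with $R$ as required and $\osc_m(E)\le e^{-L_0}$. We must improve this bound to $e^{-L_{j+1}}$. Let $q$ be the denominator of $R$.

If $q\le k^\eta$, then $q\mid N$, so $NP(n)\equiv NE(n)\pmod1$ for integers $n$. Hence $NE$ $m$-avoids $Z_m$, and $\osc_m(NE)\le e^{-L_0/2}$. By \eqref{eq:Z}, $\osc_m(E)\le\osc_m(NE)\le e^{-2L_{j+1}}$.

If $q>k^\eta$, choose $u$ with $u\le\min(q,m)<2u$. By Lemma \ref{lem:values}, $R(0),\dots,R(m-1)$ take at least $uk^{-\eta^2/4}$ values modulo $1$. Distinct values are at distance at least $1/q\ge k^{-s^2}$, while $E$ varies by at most $e^{-L_0}$. So the corresponding terms of $P$ lie in distinct cells of side $k^{-s^2}/4$. By the choice of $X_u$, there is an integer $0\le n_0<m$ with $P(n_0)\in X_u$ modulo $1$. It follows that $P(n)\in X_u^+$, and hence $P(n)\notin Z'_u$, for all $0\le n<m$ with $n\equiv n_0\pmod q$.

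This residue class has at least $\max(1,\lfloor m/q\rfloor)\ge m_u$ members in $[0,m)$. Let $n_1$ be the least of them. The polynomial
\[
t\longmapsto R(n_1)+E(n_1+qt)
\]
agrees with $P(n_1+qt)$ modulo $1$ at integers $t$, so it $m_u$-avoids $Z'_u$. In particular $Z'_u\ne\bT^D$, which forces $m_u>k^{2\eta}>s$. By \eqref{eq:Z}, $E$ varies by at most $e^{-2L_{j+1}}$ on the points $n_1+qt$ with $0\le t<m_u$. Finally, (I1) gives $\osc_m(E)\le k^{O(1)}e^{-2L_{j+1}}\le e^{-L_{j+1}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
Take $\eta=\min(\gamma,1)/5$, and fix $j=j(\eta)$ such that $L_j\ge k^2$ for large $k$. Apply Lemma \ref{lem:induction} with $s=1$ and $m=k$. We obtain a set $W$ with $\mu(W)=O(k^{3\eta-1})$, which is at most $k^{-1+\gamma}$ for large $k$. If $P(n)=x+nd$ $k$-avoids $W$, then $d=R(1)+E(1)-E(0)$. So the first coordinate of $d$ is within $e^{-k^2}$ of a rational number with denominator at most $k$. The set $\Omega$ of such $d$ has measure at most $2k^2e^{-k^2}\le k^{-4k}$.
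\end{proof}

\end{document}
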